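\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{s1}{Step 1}
\newtheorem*{s2}{Step 2}
\newtheorem*{s3}{Step 3}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\hV}{\widehat V}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ptor}{\mathrm{Pic}_{\mathrm{tor}}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title[Moduli of toric Calabi--Yau families]{Unirationality of the moduli of toric K$3$ and Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By combining torus actions with the combinatorics of reflexive polytopes, we prove that the moduli space of every Calabi--Yau manifold arising from Batyrev's construction is unirational. This is the full moduli space, including the non-polynomial deformations, which leave the ambient toric variety. It is rational if no facet of the Newton polytope has an interior lattice point. As an application, the lattice mirror of each of the 4319 toric K$3$ families, and so of each of Reid's 95, has unirational moduli, although it usually has more moduli than Batyrev's polar family.
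\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a reflexive polytope of dimension $n\ge3$, and let $V$ be a maximal projective crepant partial resolution of the complex toric variety $\mathbb P_\Delta$. We assume that the general anticanonical hypersurface $X$ avoids the singularities of $V$, so that it is a Calabi--Yau manifold. This is automatic for $n\le4$ \cite{bat}. There are 4319 such polytopes for $n=3$, among them the Newton polytopes of Reid's 95 families, and 473,800,776 for $n=4$ \cite{ks}.

The moduli obtained by varying the coefficients of the equation are evidently unirational. In general they are only part of the moduli of $X$, and the others are called \emph{non-polynomial}. They cannot be ignored in mirror symmetry, where they correspond to the divisor classes on the mirror which do not come from its ambient space.

For K$3$ surfaces the issue is visible in the Picard lattice. belcastro \cite{bel} computed this lattice for Reid's families, found that many of their mirrors are missing from the list, and asked for a larger class of surfaces which mirror each other. She proposed the 4319 toric families. Rohsiepe \cite{roh}, following a conjecture of Dolgachev \cite{dol}, identified the mirror lattices by computer. For all but 1863 of the polytopes (see \cite{mw}), the hypersurfaces of the polar family fill only a proper subvariety of the mirror moduli space. Its remaining directions are non-polynomial.

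Non-polynomial deformations were first written down in examples, by changing the ambient space (see \cite{bkk}). Mavlyutov \cite{mav1,mav2} showed that they come from deformations of $V$, and realized those attached to any \emph{one} edge of the polar polytope as complete intersections. In \cite{mav3} he poses the problem of assembling such families into entire components of the moduli space. Artebani, Comparin and Guilbot \cite{acg} recently used complete intersections to produce examples of belcastro's missing mirrors. We parametrize the entire component, for every polytope.

Let $\Cl$ be the class group of $V$, and fix an ample $L\in\Cl$. A \emph{marked} Calabi--Yau manifold is a Calabi--Yau manifold $X'$ with a homomorphism $\Cl\to\Pic(X')$ taking $L$ to an ample class. Let $\cM_\Delta$ be the component of their coarse moduli space which contains the hypersurfaces. For $n\ge4$ the marking extends to every small deformation of $X$. Thus $\cM_\Delta$ has the full dimension $h^1(T_X)$, and it dominates the moduli component of the polarized manifold $(X,L)$. For $n=3$ it is the moduli space of K$3$ surfaces polarized by the toric divisors.

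\begin{thm}\label{thm:main}
(i) The moduli space $\cM_\Delta$ is unirational.

(ii) More precisely, there are classes $D_1,\dots,D_k\in\Cl$ such that the moduli space of general members of $\cM_\Delta$ together with a divisor in each $|D_i|$ is rational.

(iii) If no facet of $\Delta$ has an interior lattice point, then $\cM_\Delta$ is rational.
\end{thm}

Without its hypothesis, (iii) would include the rationality of the moduli of quartic surfaces, which we do not address. Nor do we claim that the deformations are complete intersections in a toric variety, as conjectured in \cite{mav2}.

Our method is roughly as follows. Mavlyutov's coordinates can be introduced for all edges at once, but the resulting ambient space need not be separated, and the terms which should deform the equations need not be polynomials in these coordinates. We therefore treat the deformations as an abstract space with a torus action (Sections \ref{sec:tor} and \ref{sec:frame}). As in the work of Bia\l ynicki-Birula \cite{bb} and Pinkham \cite{pin}, the directions of positive weight contribute an affine space. The main point is that the weights which cannot be made positive are very restricted: in every dimension they form only four kinds of configuration (Section \ref{sec:crit}). For these we can write equations (Section \ref{sec:an}). Section \ref{sec:hyp} passes from $V$ to $X$, and we end with the application to mirror symmetry in Section \ref{sec:mir}.

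\section{Some Toric Geometry}\label{sec:tor}

\subsection{Orbifolds and Moves}
Our reference for toric varieties is \cite{cls}. Let $M$ and $N$ be dual lattices of rank $n$. Let $\Sigma$ be a projective simplicial fan in $N_{\mathbb R}$, and $\Xi$ its set of primitive ray generators. We write $x_\rho$ ($\rho\in\Xi$) for the Cox coordinates, $H=\mathrm{Hom}(\Cl,\C^*)$, and $\hV\subset\C^\Xi$ for the union of the sets $\hV_\sigma=\{x_\rho\ne0\text{ for }\rho\notin\sigma\}$. From now on $V$ is the smooth stack $[\hV/H]$, with torus $T$. A monomial $\mu$ is a section of a line bundle $\cO(\mu)$, and $\chi^m=\prod x_\rho^{m(\rho)}$ for $m\in M$.

We call $V$ a \emph{weak Fano toric orbifold} if $-K_V$ is globally generated and $V$ has no stabilizers in codimension $\le2$. Batyrev's resolutions are examples. For such $V$, the polytope $P=\mathrm{conv}(\Xi)$ is reflexive, with polar $\Delta$, and $\Sigma$ is the fan over a triangulation of $\partial P$. Every lattice point on an edge of $P$ belongs to $\Xi$. An edge is \emph{long} if its lattice length is at least 2. We list the lattice points of a long edge in order as $v_0,\dots,v_{\ell+1}$.

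\begin{defn}
A \emph{move} is an $m\in M$ whose minimum on $P$ is $-1$ and is attained exactly on a vertex or on a long edge, its \emph{source}. Accordingly we speak of vertex moves and edge moves. The \emph{degree} of $m$ is the sum of its values at the vertices outside the source. It is positive, since $0$ is interior to $P$.
\end{defn}

The vertex moves are the interior lattice points of the facets of $\Delta$. For a long edge $\theta$, put $z_\theta=x_{v_0}\cdots x_{v_{\ell+1}}$. Then $H^0(V,\cO(z_\theta))$ has a basis consisting of $z_\theta$ and the $z_\theta\chi^m$, where $m$ is a move whose source is $\theta$ or an end of $\theta$.

The next lemma is a version of the computations in \cite{mav1,mav3}.

\begin{lemma}\label{lem:coh}
Let $I$ be a single point of $\Xi$ or a segment $\{v_0,\dots,v_j\}$ of a long edge, with $j\le\ell+1$. Let $\mu=\prod_{\rho\in I}x_\rho$.

(a) The part of $H^1(V,\cO(\mu))$ of weight $m$ vanishes, unless $I$ is an interior point of a long edge and $m$ is a move with that edge as source.

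(b) For an anticanonical divisor $X$, restriction gives $H^q(V,\cO(\mu))\cong H^q(X,\cO(\mu))$ for all $q$.
\end{lemma}

\begin{proof}
(a) By \cite[9.1.3]{cls}, we must show that
$$S=\{\rho\notin I: m(\rho)\le-1\}\cup\{\rho\in I:m(\rho)\le-2\}$$
spans a connected or empty subcomplex. We may assume $m\neq0$. Let $F$ be the face of $P$ on which $m$ is least.

Suppose the minimum is at most $-2$. A local minimum of $m$ on $\partial P$ with negative value is a global minimum, by convexity. Hence every point of $S$ outside $F$ has a neighbor with smaller value, and this neighbor is in $S$. Thus all of $S$ is connected to $F$, and $F\cap\Xi\subset S$.

If the minimum is $-1$, the subcomplex is a deformation retract of $F\setminus\mathrm{conv}(I)$. This is disconnected only when $F$ is an edge and $I$ is an interior point of it.

(b) The divisor $D$ of $\mu$ is a chain of complete toric orbifolds, so $H^*(\cO_V)\cong H^*(\cO_D)$. Therefore $\cO(-D)$ has no cohomology, and by Serre duality neither has $\cO(D+K_V)$.
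\end{proof}

\subsection{New Coordinates}\label{ssec:coord}
Let $\Gamma$ be a set of long edges, which we regard as a graph. For each $\theta\in\Gamma$ put, as in \cite{mav2},
$$a_j=x_{v_0}\cdots x_{v_j},\qquad b_j=x_{v_{j+1}}\cdots x_{v_{\ell+1}}\qquad(0\le j\le\ell).$$
The set $G=G(\Gamma)$ of \emph{generators} consists of these monomials and of the $x_\rho$ with $\rho$ on no edge of $\Gamma$. Note that $a_0$ and $b_\ell$ are Cox coordinates, which several edges may share. The generators satisfy
\begin{equation}\label{eq:bin}
a_jb_j=a_0b_0\qquad(\theta\in\Gamma,\ 1\le j\le\ell).
\end{equation}

A \emph{$\sigma$-unit} is a generator not divisible by any $x_\rho$ with $\rho\in\sigma$. Let $W_\sigma\subset\C^G$ be the set where all $\sigma$-units are nonzero. Put $W=\bigcup_\sigma W_\sigma$ and $\cW=[W/H]$. This is a smooth Deligne--Mumford stack, perhaps not separated, containing the torus $\cT=(\C^*)^G/H$.

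Given $\sigma$, choose for each $\theta$ an index $j$ with $\sigma\cap\theta\subset[v_j,v_{j+1}]$. On $W_\sigma$ the equations \eqref{eq:bin} can be solved for $b_i$ ($i<j$) and $a_i$ ($i>j$). We call the remaining generators the \emph{chart coordinates}. They recover the Cox coordinates by
\begin{equation}\label{eq:chart}
x_{v_i}=a_i/a_{i-1}\quad(1\le i\le j),\qquad x_{v_i}=b_{i-1}/b_i\quad(j<i\le\ell).
\end{equation}
Thus \eqref{eq:bin} cuts out $\hV_\sigma$ in $W_\sigma$. It follows that $V$ is a smooth complete intersection in $\cW$, with normal bundle
$$\cN=\bigoplus_{\theta\in\Gamma}\cO(z_\theta)^{\oplus\ell}.$$
By Lemma \ref{lem:coh}, $H^1(V,\cN)=0$.

We need some control over the failure of separatedness. Call a vertex $v$ \emph{exceptional} for $\Gamma$ if its neighbors in $\Gamma$ lie in a common cone and
$$\sum_{v\in\theta\in\Gamma}\bigl(1-1/\mathrm{length}(\theta)\bigr)>1 .$$

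\begin{lemma}\label{lem:sep}
Let $R\supset\C$ be a discrete valuation ring with fraction field $K$. Let $w,w'\in W(R)$ have nonzero coordinates, and suppose $w'=hw$ with $h\in H(K)$. Assume that at most one coordinate of $w$ is a nonunit, and that this is not $x_v$ for an exceptional vertex $v$. Then $h\in H(R)$.
\end{lemma}

\begin{proof}
Regard $h$ as a point of $(K^*)^\Xi$, and let $r_\rho$ be the valuation of $h_\rho$. Then $\sum r_\rho\rho=0$, and we must show $r=0$. We extend $r$ additively to monomials. Choose $\sigma$ with $w'\in W_\sigma(R)$. If $r$ vanishes on all $\sigma$-units, then it is supported on $\sigma$ by \eqref{eq:chart}, and so is zero.

Otherwise there is a $\sigma$-unit $g$ with $r(g)=-k<0$, namely the nonunit coordinate of $w$. Then $r$ vanishes on the other $\sigma$-units and is nonnegative on all other generators. Suppose $g$ belongs to an edge $\theta\in\Gamma$, numbered so that $g=a_j$. Since $r(a_jb_j)=r(a_lb_l)\ge0$ for $l\ne j$, we have $r(b_j)\ge k$. Hence $\sigma$ meets $\theta$, and the first point $v_i$ of $\theta$ in $\sigma$ has $i>j$.

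Define $u\in\mathbb Z^\Xi$ by
$$u=e_{v_{j+1}}-e_{v_j}\ \text{ if $g=a_j$, $j\ge1$};\qquad u=-e_v+\sum_{v\in\theta\in\Gamma}e_{v_1^\theta}\ \text{ if $g=x_v$},$$
where $v_1^\theta$ is the point of $\theta$ next to $v$. On the chart coordinates, $u$ is $-1$ at $g$, is $1$ at the corresponding $b_j$, and vanishes otherwise. (If $v_{j+1}$ is a vertex then it lies in $\sigma$, so its coordinate divides no other chart coordinate.) Thus $r-ku$ is nonnegative on the chart coordinates and zero on those which are $\sigma$-units. By \eqref{eq:chart} it is nonnegative and supported on $\sigma$. Therefore $-\sum u_\rho\rho\in\sigma$.

In the first case $v_j-v_{j+1}\in\sigma$. Adding $v_i$ gives $v_{i-1}\in\sigma$, a contradiction.

In the second case $v-\sum v_1^\theta\in\sigma$. As $v\notin\sigma$, the sum is not empty. On each edge $v_1=(1-1/i)v+v_i/i$, so $cv$ is a nonzero element of $\sigma$, where $c=1-\sum_\theta(1-1/i_\theta)$. Hence $c<0$, and a facet of $P$ over which $\sigma$ lies cannot contain $v$. Such a facet contains no interior point of an edge at $v$, so each $v_{i_\theta}$ is the far end of $\theta$. Then $v$ is exceptional, contrary to hypothesis.
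\end{proof}

\section{Framing the Deformations of $V$}\label{sec:frame}

\begin{defn}
A \emph{framed orbifold} is a connected smooth proper Deligne--Mumford stack $V'$ with a representable unramified map to $\cW$, such that $L$ is ample on $V'$.
\end{defn}

Concretely, $V'$ carries an $H$-torsor $\hV'$, and the generators are homogeneous functions on $\hV'$. By Hall and Rydh \cite{hr}, proper stacks with finite diagonal and a quasi-finite representable map to $\cW$ are parametrized by an algebraic stack, locally of finite type; the target need not be separated. Framed orbifolds form an open substack. At the point $o$ given by $V$, it is smooth with tangent space $H^0(V,\cN)$, because $H^1(V,\cN)=0$.

In a family of framed orbifolds over a base $B$, the preimage of $\cT\times B$ is proper over $\cT\times B$, by the valuative criterion and Lemma \ref{lem:sep}. It is therefore finite. It is a closed immersion over $\cT\times\{o\}$, and hence over a neighborhood of this set. Thus every $V'$ near $o$ maps birationally to a closed subvariety of $\cT$, its \emph{image}. In particular it has no automorphisms over $\cW$.

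We obtain a neighborhood $Z=Z(\Gamma)$ of $o$ which is a smooth irreducible algebraic space of finite type, with an action of $\cT$. We will freely shrink it to smaller invariant neighborhoods. The subtorus $T$ fixes $o$. With a suitable sign convention, its nonzero weights on the tangent space are moves.

Suppose $V',V''\in Z$ have the same image, so that we may identify the rational functions on $\hV'$ and $\hV''$. Call a prime divisor $E\subset V'$ \emph{shared} if every regular function on $\hV''$ is regular along $E$, and likewise with the roles reversed.

\begin{lemma}\label{lem:uniq}
(a) If all prime divisors of $V'$ and $V''$ are shared, then $V'=V''$ in $Z$.

(b) If at most one generator vanishes on $E$, and this is not $x_v$ for an exceptional $v$, then $E$ is shared.
\end{lemma}

\begin{proof}
(a) By normality, $\hV'$ and $\hV''$ have the same graded ring of functions $A$. Since $L$ is ample, each is the union of the sets $\mathrm{Spec}\,A_s$, with $s$ of degree a positive multiple of $L$.

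(b) Take a point $w\in\hV'(R)$ giving the valuation of $E$. As $V''$ is proper, after extending $R$ some translate $hw$ of its generic point extends to $\hV''(R)$. By Lemma \ref{lem:sep}, $w$ itself extends.
\end{proof}

Like $\cW$, the space $Z$ need not be separated. The following functions compensate for this.

\begin{lemma}\label{lem:tay}
There are regular $\cT$-eigenfunctions $\tau_\alpha$ on $Z$ whose differentials span every cotangent space, and whose values at $V'$ determine the image of $V'$.
\end{lemma}

\begin{proof}
We first find generators $g_1,\dots,g_n$ whose common zero locus on $V$ is a single torus-fixed point, cut out transversally. Suppose the stratum of a nonmaximal cone $\kappa$ has been cut out, and choose $\rho$ in the link of $\kappa$. If $x_\rho$ is a generator, use it next. Otherwise $\rho=v_i$ is interior to some $\theta\in\Gamma$, which we may number so that $\kappa\cap\theta\subset\{v_{i+1}\}$. Let $j\le i$ be least with $v_j$ in the link. On the stratum, $a_j$ is $x_{v_j}$ times a nowhere vanishing section, and we use $a_j$.

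Let $\sigma$ be the final cone, and let $h_1,\dots,h_r$ be its chart coordinates which are $\sigma$-units. Then $(g,h)$ is a coordinate system on $\hV_\sigma\cong\C^n\times(\C^*)^r$. By properness and transversality, for $V'$ near $o$ the locus $g=0$ in $\hV'$ is a single $H$-orbit, which $h$ maps isomorphically to $(\C^*)^r$. So there is exactly one point with $g=0$ and $h=1$, and $(g,h-1)$ are local coordinates there.

Let the $\tau_\alpha$ be the Taylor coefficients of the other generators at this point. They are eigenfunctions for the subtorus of $(\C^*)^G$ fixing the $h_i$, which surjects onto $\cT$. They determine the germ of $\hV'$ in $W$, and hence the image. A tangent vector to $Z$ which kills them is a section of the normal bundle vanishing to infinite order at a point, and so is zero.
\end{proof}

\section{Finding the Critical Moves}\label{sec:crit}

\subsection{Removing Edge Moves of Degree One}
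The following lemma generalizes the deformation of $\mathbb F_2$ to $\mathbb P^1\times\mathbb P^1$.

\begin{lemma}\label{lem:mut}
$V$ is deformation equivalent to a weak Fano toric orbifold with no edge move of degree one. The deformation preserves $\Cl$ and $L$, and carries $X$ along.
\end{lemma}

\begin{proof}
Let $m$ have source $\theta$ and degree one. Then $z_\theta\chi^m=x_w$ for a vertex $w$. Take $\Gamma=\{\theta\}$, and define $Y_t\subset\C^G$ by
$$a_jb_j=a_0b_0+tx_w\qquad(1\le j\le\ell).$$
A monomial in the $x_\rho$ of degree $kL$, $k>0$, has its zero exponents exactly on some cone $\sigma$, and its exponents are convex along $\theta$. It is therefore a product of $\sigma$-units, and on $Y_0$ it is divisible by each $\sigma$-unit. Hence the $L$-semistable locus of $Y_0$ is $\hV$.

The GIT quotient of the total space is projective over the $t$-line. So for $t$ near $0$ the stacks $V_t=[Y_t^{ss}/H]$ form a smooth proper family with $V_0=V$. For $t\ne0$ we may eliminate $x_w$, which leaves the toric variety $\{a_1b_1=\dots=a_\ell b_\ell\}$. Its torus contains $H$ and preserves the semistable locus. Thus $V_t$ is a toric orbifold, and is given by a fan \cite{fmn}. Since $\cO_V$ and $-K_V$ have no higher cohomology, the group $\Cl$ is constant, $X$ deforms, and the weak Fano conditions persist.

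The Kodaira--Spencer class at $0$ is the image of a nonzero element of $H^0(\cN)$ of weight $m$. By the Euler sequence, the only nonzero weights of $H^0(T_\cW|_V)$ are vertex moves, so this class is nonzero. For $t\ne0$ the class vanishes, because $T$ rescales $t$. Hence the spaces $H^1(T_{V_t})$ do not form a vector bundle near $0$, and $h^1(T_{V_t})<h^1(T_V)$ for small $t\neq0$. We conclude by induction.
\end{proof}

In the rest of this section and in the next, we assume that there is no edge move of degree one.

\subsection{The Four Configurations}
Consider the convex cone spanned by all moves. A move is \emph{critical} if it lies in the largest linear subspace of this cone. There is a relation
\begin{equation}\label{eq:pos}
\sum_{m\text{ critical}}n_m\,m=0,\qquad\text{all }n_m>0,
\end{equation}
and there is a $\gamma\in N$ which is zero on the critical moves and positive on the others. Let $\Gamma_0$ be the graph whose edges are the sources of the critical edge moves.

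We write $uv\to ww'$ or $uv\to w^2$ for a move of degree two with source $uv$, according to its positive values on vertices. Similarly $v\to w$ denotes a vertex move of degree one.

\begin{thm}\label{thm:class}
Critical edge moves have degree two, and critical vertex moves have degree one. Each component $C$ of $\Gamma_0$ is one of the following:

(a) a single edge;

(b) a triangle with all edges of length $3$;

(c) a graph on four vertices, not a star, with all edges of length $2$;

(d) a path $uvwy$ with lengths $2,3,2$ and critical edge moves $uv\to w^2$, $vw\to uy$, $wy\to v^2$.

In cases (b)--(d), the only critical moves which are nonzero on $C$ are edge moves with source in $C$.
\end{thm}

\begin{proof}
We use two observations. First, the values of a move at the ends of an edge are congruent modulo its length. So a neighbor in $\Gamma_0$ of a vertex with value $\pm1$ has nonzero value. Second, let $A$ be a set of vertices such that $\sum_{v\in A}m(v)\ge0$ for all critical $m$. Then all these sums vanish, by \eqref{eq:pos}.

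Taking $A$ to be the set of all vertices gives the statement on degrees. Next let $A$ be the set of vertices not in $\Gamma_0$. A critical move with source in $A$ has the form $v\to w$, and $w\in A$ by the first observation. Hence critical moves with source in $\Gamma_0$ vanish on $A$.

Let $C$ have at least three vertices. It contains no source of a critical move $v\to w$, since $v$ and $w$ would be each other's only neighbors. A critical edge move with source in $C$ is positive at some vertex of $C$. Its values on another component cannot have sum 1, so it vanishes at all vertices outside $C$. Taking $A=C$ now gives the last assertion. By \eqref{eq:pos}, every vertex of $C$ has a positive value under some move with source in $C$. Therefore $C$ is not a star, nor a path with two edges.

Suppose $uv\to ww'$ is critical, with $uv\subset C$. By the first observation, $C$ has just these four vertices, and the other edges meeting $uv$ have length 2. If all the critical moves with source in $C$ are of this kind, we get (c).

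Otherwise there is a critical move $uv\to w^2$. Then $w$ is the only other vertex adjacent to $u$ or $v$. The edges joining it to them have length 3, and its other edges have length 2. If $C$ has three vertices, all its moves are of this kind and we get (b). If it has more, then $w$ has a further neighbor $y$. Say $vw\in\Gamma_0$. A critical move with source $vw$ must be $vw\to uy$. So $C$ has four vertices, $uv$ has length 2, and $uw$ is not an edge of $C$. This is (d), and the congruences determine its moves.
\end{proof}

\begin{lemma}\label{lem:soft}
(a) Let $\theta\in\Gamma_0$, and let $m$ be a critical move whose source is $\theta$ or an end of $\theta$. Then $z_\theta\chi^m$ is a product of generators in $G(\Gamma_0)$.

(b) Only the middle vertices of components of type (d) can be exceptional for $\Gamma_0$.
\end{lemma}

\begin{proof}
(a) We may ignore the $x_\rho$ with $\rho$ off $\Gamma_0$, which are generators. If the source is $v_0$, then $\theta$ has length 2, the move is $v_0\to v_2$, and the monomial is $b_0b_1$. For $uv\to ww'$, the monomial is $z_{ww'}$ if $ww'\in\Gamma_0$, and $x_wx_{w'}$ otherwise.

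For $uv\to w^2$, the vertex $w$ is in a component of type (a), (b) or (d), so it lies on at most two edges. Along each, the values of $m$ are $2,1,0$ or $2,1,0,-1$. The monomial is thus $x_w^2$ times the coordinates of at most two points next to $w$. This is a product of two generators.

(b) At a vertex of type (b), or a trivalent vertex of type (c), two neighbors are joined by a long edge and so lie in no common cone. At the other vertices in question, the sum in the definition is at most 1.
\end{proof}

\section{Analyzing the Spaces $Z(\Gamma)$}\label{sec:an}

Let $\C^*$ act on $Z(\Gamma)$ through $\gamma$, and let $Z^0(\Gamma)$ be the component of the fixed locus containing $o$. It is smooth, and its tangent space at $o$ is the part of $H^0(\cN)$ of weight zero.

After replacing $\gamma$ by a multiple, we lift it to $(\C^*)^\Xi$, so that every monomial has a weight. For $V'\in Z^0(\Gamma)$ the action lifts to $\hV'$. Write $[\mu]$ for the space of functions on $\hV'$ with the same degree and weight as the monomial $\mu$. If the corresponding part of $H^1(V,\cO(\mu))$ vanishes, these spaces form a vector bundle near $o$.

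Call a $\cT$-variety \emph{linear} if its function field is generated by algebraically independent eigenfunctions. Its field of invariants under any subtorus is then generated by independent Laurent monomials in these, and so is rational.

\subsection{The Fixed Locus for the Critical Edges}
For $\theta\in\Gamma_0$, let $B_\theta$ consist of $a_0b_0$ and one expression, as a product of generators, for each monomial in Lemma \ref{lem:soft}(a). This is a basis of $[z_\theta]$ on $V$, and hence on nearby $V'\in Z^0(\Gamma_0)$. Therefore $\hV'$ satisfies unique equations
\begin{equation}\label{eq:def}
a_jb_j=\sum_{\mu\in B_\theta}t_{\theta,j,\mu}\,\mu\qquad(\theta\in\Gamma_0,\ 1\le j\le\ell).
\end{equation}

\begin{lemma}\label{lem:core}
The coefficients $t$ define a birational map from $Z^0(\Gamma_0)$ to affine space.
\end{lemma}

\begin{proof}
The differential at $o$ is the identity of the weight zero part of $H^0(\cN)$, so the map is \'etale there. We must show that general points $V',V''$ with the same $t$ are equal. Let $Y\subset\C^G$ be defined by \eqref{eq:def}.

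\begin{s1}
$V'$ and $V''$ have the same image.
\end{s1}
By Khovanskii \cite{kho}, generic equations with given supports define a smooth irreducible subvariety of a torus if, for each $k\ge1$, the sum of any $k$ of their Newton polytopes has dimension greater than $k$. Take $k$ of the equations \eqref{eq:def}. The exponents of the $k$ ratios $a_jb_j/a_0b_0$ are independent, and lie in the kernel of $\mathbb Z^G\to\mathbb Z^\Xi$. Each equation also contains a $\mu$ for which $\mu/a_0b_0$ maps to an edge move, and so is outside this kernel. Thus $Y\cap(\C^*)^G$ is irreducible of dimension $|\Xi|$, and its quotient by $H$ is the image of both.

\begin{s2}
No two generators vanish on the same divisor of a general $V'$.
\end{s2}
For a given pair this is an open condition, and it holds on $V$ if the two monomials are coprime.

Suppose they belong to the same edge $\theta$ and are not coprime. Their indices then differ, say $j<k$. Let $\mu\in B_\theta$ come from an edge move. Consider the formal arc through $o$ on which $a_kb_k=a_0b_0+s\mu$ and the other equations \eqref{eq:bin} are unchanged. If both generators vanished on a divisor $E$ of the generic fibre, so would $\mu$. The limit of $E$ would be a divisor of $V$ on which $\mu$ and $z_\theta$ vanish. But these monomials are coprime.

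The remaining case is a pair $a_k,a'_j$ with $j,k\ge1$, from two edges numbered from a common vertex $v$. We use the same arc. The limit of $E$ is $\{x_v=0\}$, so $b_0'$ does not vanish on $E$. From $a'_jb'_j=x_vb'_0$ we see that $a_0=x_v$ vanishes on $E$, and the previous case applies.

\begin{s3}
All prime divisors are shared.
\end{s3}
By Step 2 and Lemmas \ref{lem:uniq}(b) and \ref{lem:soft}(b), we need only consider $\{x_v=0\}$ for a path $uvwy$ of type (d). Let $D\subset Y$ be the locus where $x_v=0$ and all other generators are nonzero. Number the edges $vu$ and $vw$ from $v$, and $wy$ from $w$. On $D$, the equations of $vu$ and $vw$ express their three generators $a_j$ ($j\ge1$) as Laurent monomials in other generators, not involving the $b_0$ of $wy$. The equation of $wy$ then determines that $b_0$.

The remaining equations involve no generator of the path, and Step 1 applies to them. Thus $D$ is irreducible of dimension $|\Xi|-1$, and $Y$ is smooth of dimension $|\Xi|$ along it. The unramified maps from $\hV'$ and $\hV''$ to $Y$ are therefore \'etale over $D$, and they are birational to their common image. By Step 2, every component of $\{x_v=0\}$ in either space dominates $D$. So both give the valuation of $D$.

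Lemma \ref{lem:uniq}(a) now shows that $V'=V''$.
\end{proof}

\subsection{Adding the Other Edges}
From now on $\Gamma$ is the set of \emph{all} long edges, and $Z=Z(\Gamma)$, $Z^0=Z^0(\Gamma)$.

\begin{lemma}\label{lem:fix}
$Z^0$ is linear, and its general points are determined by their images.
\end{lemma}

\begin{proof}
Let $\theta\notin\Gamma_0$. No move with source $\theta$ is critical. By Lemma \ref{lem:coh}, the coordinates $x_{v_1},\dots,x_{v_\ell}$ therefore extend to each $V'\in Z^0$ near $o$, uniquely up to scalars. Doing this for all such $\theta$ makes $V'$ a point of $Z^0(\Gamma_0)$.

Critical vertex moves have degree one, so for a vertex $v$ the space $[x_v]$ has a basis of vertex coordinates. Multiplication by $x_{v_1}\cdots x_{v_j}$ is an isomorphism $[a_0]\to[a_j]$ on $V$, and hence nearby. The same holds for the $b_j$. Thus
$$a_j=s_j\,x_{v_1}\cdots x_{v_j},\qquad b_j=x_{v_{j+1}}\cdots x_{v_\ell}\,s'_j,$$
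where $s_j\in[a_0]$ and $s'_j\in[b_\ell]$ are linear forms in vertex coordinates, with $s_0=a_0$ and $s'_\ell=b_\ell$. Conversely, these formulas turn a general point of $Z^0(\Gamma_0)$ and general linear forms into a point of $Z^0$.

By Lemma \ref{lem:core}, $Z^0$ is thus birational to the space of the $t$ and the coefficients of the linear forms, modulo rescaling of the $x_{v_i}$. All the tori involved act diagonally on this space, so $Z^0$ is linear.

The vertex coordinates are algebraically independent on $\hV'$, as they are on $\hV$. The image determines the rational functions $a_jb_j/a_0b_0=s_js'_j/s_0s'_0$. If $[a_0]\ne[b_\ell]$, the $s_j$ and the $s'_j$ involve disjoint sets of variables, and unique factorization determines them up to scalars. If $[a_0]=[b_\ell]$, there is a move $v_0\to v_{\ell+1}$, so $\ell=1$. The fraction $s_1b_1/a_0s'_0$ is then in lowest terms at a general point, with the same conclusion. So the image determines the $x_{v_i}$ up to scalars, then the equations \eqref{eq:def}, and finally the point.
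\end{proof}

\begin{thm}\label{thm:Z}
$Z$ is linear.
\end{thm}

\begin{proof}
We use the Bia\l ynicki-Birula theorem in Drinfeld's form for smooth algebraic spaces which need not be separated \cite[\S1.4]{dri}. The equivariant maps $\mathbb A^1\to Z$ sending $0$ into $Z^0$ form a smooth algebraic space $Z^+$. Evaluation at $0$ is a smooth affine map $Z^+\to Z^0$. Evaluation at $1$ identifies the tangent space of $Z^+$ at a constant map with the part of nonnegative weight in the tangent space of $Z$.

Since $\gamma$ is nonnegative on all moves, $Z^+\to Z$ is \'etale at $o$. Hence $\C(Z)\subset\C(Z^+)$. The generic fibre of $Z^+\to Z^0$ is the spectrum of a smooth positively graded algebra over $\C(Z^0)$. By Lemma \ref{lem:tay} and the graded Nakayama lemma, this is a polynomial algebra on some of the $\tau_\alpha$. So $Z^+$ is linear, by Lemma \ref{lem:fix}.

The $\tau_\alpha$ of nonzero weight vanish on $Z^0$. Those of weight zero are constant on the fibres of $Z^+\to Z^0$, and they separate general points of $Z^0$ by Lemmas \ref{lem:tay} and \ref{lem:fix}. They therefore generate $\C(Z^0)$. Thus the $\tau_\alpha$ generate $\C(Z^+)$, and $\C(Z^+)=\C(Z)$.
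\end{proof}

\section{Passing to the Hypersurfaces}\label{sec:hyp}

\begin{proof}[Proof of \ref{thm:main}.]
Lemma \ref{lem:mut} does not change the marked moduli space, so we may assume that there is no edge move of degree one. Let $\mathcal P\to Z$ be the projective bundle of anticanonical divisors $X'\subset V'$. An equivariant vector bundle for a torus has a rational basis of eigensections, so $\mathcal P$ is linear by Theorem \ref{thm:Z}.

Let $\mathcal E$ be a neighborhood of $X\subset\cW$ in the stack of framed orbifolds. By Lemma \ref{lem:coh}, $H^0(V,\cN)=H^0(X,\cN)$ and $H^1(X,\cN)=0$. Also $H^1(X,\cO_X(X))=0$. As in Section \ref{sec:frame}, we may therefore take $\mathcal E$ to be a smooth irreducible algebraic space with an action of $\cT$. Its tangent space is an extension of $H^0(X,\cN)$ by $H^0(\cO_X(X))$. Hence restriction $\mathcal P\dashrightarrow\mathcal E$ is \'etale at $(V,X)$. We show that it is birational. Let $(V',X')$ and $(V'',X'')$ be general, with $X'\cong X''$ over $\cW$.

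\begin{s1}
The formal neighborhood of $X'$ in $V'$ maps to $V''$ over $\cW$.
\end{s1}
Since $V''\to\cW$ is unramified, lifts are unique. The obstruction to extending a lift from $kX'$ to $(k+1)X'$ lies in $H^0(X',\cN''(-kX'))$, where $\cN''$ is the normal bundle of $V''$. The normal bundles of $X'$ in $V'$ and of $X''$ in $V''$ agree, because both are given by the class $-K_V\in\Cl$.

On $X$, the bundle $\cO(z_\theta)\otimes K_V$ is the inverse of a nonzero effective divisor, and so has no sections. By semicontinuity the obstruction group vanishes for $k=1$. It then vanishes for all $k\geq1$, since $\cO_{X'}(X')$ has a nonzero section.

\begin{s2}
$(V',X')=(V'',X'')$.
\end{s2}
By Step 1, $V'$ and $V''$ have the same image. A regular function on $\hV''$ is a rational function on $\hV'$ which is formally regular, hence regular, at each point over $X'$. So every prime divisor meeting $X'$ is shared.

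Let $E$ be a prime divisor disjoint from $X'$. Then $(-K)\cdot L^{n-2}\cdot E=0$, and the same holds for each component of a specialization of $E$ to $V$. A toric divisor $\{x_\rho=0\}$ has this property only if $\rho$ is interior to a facet of $P$. So only such $x_\rho$ can be generators vanishing on $E$. At most one of them does, as they are coprime on $V$. Hence $E$ is shared, by Lemma \ref{lem:uniq}(b).

By symmetry and Lemma \ref{lem:uniq}(a), $V'=V''$. The general divisors $X'$ and $X''$ have the same image in $\cT$, so they are equal.

\begin{s3}
Conclusion.
\end{s3}
We now know that $\mathcal E$ is linear, so $\mathcal E/\cT$ is rational. A point of $\mathcal E$ is a marked Calabi--Yau manifold, with its $H$-torsor and a section of $\cO(g)$ for each generator $g$. As $\Gamma$ contains all long edges, Lemma \ref{lem:coh} gives $H^1(X,\cO(g))=0$. These sections therefore extend to every marked deformation of $X$. Thus $\mathcal E$ dominates $\cM_\Delta$, and over a general point it contains the general choice of sections.

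Dividing by $\cT$ replaces the sections by their divisors. This proves (ii), with the $D_i$ the degrees of the generators, and (i) follows.

Under the hypothesis of (iii) there are no vertex moves. The negative of an edge move of degree one is a vertex move, so Lemma \ref{lem:mut} is not needed. Moreover $h^0(X,\cO(g))=h^0(V,\cO(g))=1$ for every generator. Hence $\mathcal E/\cT$ is birational to $\cM_\Delta$.
\end{proof}

\section{Application to Mirror Symmetry}\label{sec:mir}

Now let $n=3$, and let $S_\Delta$ be a very general hypersurface. Write $\Ptor(\Delta)$ for the primitive sublattice of $\Pic(S_\Delta)$ spanned by the toric divisors, and $U$ for the hyperbolic plane.

\begin{defn}
Primitive hyperbolic sublattices $\Lambda,\check\Lambda$ of the K$3$ lattice are \emph{mirror} if $\Lambda^\perp\cong\check\Lambda\perp U$.
\end{defn}

In this case the moduli space $\mathbf K_\Lambda$ of $\Lambda$-polarized K$3$ surfaces is irreducible, of dimension $20-\mathrm{rk}\,\Lambda$ \cite{dol}. Rohsiepe \cite{roh} verified, for all 4319 polytopes, that $\Pic(S_\Delta)$ and $\Ptor(\Delta^\circ)$ are mirror, where $\Delta^\circ$ is the polar of $\Delta$. His computation is used only in this section.

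\begin{thm}\label{thm:mir}
The lattices $\Pic(S_\Delta)$ and $\Ptor(\Delta)$, for all reflexive $3$-polytopes $\Delta$, form a class closed under mirror symmetry in which every $\mathbf K_\Lambda$ is unirational. In particular, the mirror of each of Reid's $95$ families has unirational moduli. The mirror of $\Pic(S_\Delta)$ has rational moduli if no facet of $\Delta^\circ$ has an interior lattice point.
\end{thm}

\begin{proof}
Closure under mirror symmetry is Rohsiepe's result. By the Torelli theorem, $\cM_\Delta$ is birational to $\mathbf K_{\Ptor(\Delta)}$, so Theorem \ref{thm:main} applies to the lattices $\Ptor(\Delta)$.

For $\Lambda=\Pic(S_\Delta)$, the hypersurfaces themselves have $\mathrm{rk}\,\Ptor(\Delta^\circ)=20-\mathrm{rk}\,\Lambda$ moduli, and $\Lambda\otimes\mathbb Q$ is spanned by the components of the toric boundary (see \cite{roh}). These components are labeled once we order the roots of the polynomial on each edge of $\Delta$. The space of equations with ordered roots is rational. As coordinates we may take the coefficients not interior to an edge, together with all but one of the roots on each edge. This space dominates $\mathbf K_\Lambda$.
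\end{proof}

\begin{ex}
Family number 18 in \cite{bel} has weights $(1,2,3,3)$ and $\rho=8$, and its mirror is not on Reid's list. The singular model has one $A_1$ point and three $A_2$ points. The toric divisors do not distinguish the latter, so $\Ptor$ has rank 4. Batyrev's polar family thus has only 4 of the 8 moduli of the mirror. Theorem \ref{thm:mir} parametrizes all eight.
\end{ex}

\begin{ex}
Consider the quartics invariant under even sign changes of the coordinates, as hypersurfaces in $\mathbb P^3/(\mathbb Z_2)^2$. Here $P$ is a tetrahedron whose edges all have length 2. There are no vertex moves, and the six edge moves are critical, of type (c). Let $y_{ij}$ be the product of $x_i$ with the coordinate of the midpoint of the edge $ij$. After rescaling, \eqref{eq:def} reads
$$y_{ij}x_j-y_{ji}x_i=t_{ij}\,x_kx_l,\qquad\{i,j,k,l\}=\{0,1,2,3\},\quad i<j.$$
The quartics have 7 moduli, and the $t_{ij}$ supply 6 more. The lattice $\Ptor$ has rank 7, and its 13-dimensional moduli space is rational.
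\end{ex}

\end{document}
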